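\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\font\cyr=wncyr10
\newcommand{\Sh}{\hbox{\cyr Sh}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bD}{\bar{D}}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}

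\begin{document}

\title[Odd Jacobians of Atkin-Lehner quotients]
{The parity of the Jacobians of all Atkin-Lehner quotients of modular curves of $\cD$-elliptic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the deficient places of the quotient of a modular curve of $\cD$-elliptic sheaves over $\F_q(T)$ by an arbitrary group of Atkin-Lehner involutions, for every $q$ and every discriminant. This decides in all cases whether the Jacobian of the quotient is even or odd in the sense of Poonen and Stoll. When $q$ is odd and the ramified places have even degrees, the answer is given by counting Hamiltonian paths in a graph of Legendre symbols.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be the Jacobian of a smooth, projective, geometrically irreducible curve $C$ of genus $g$ over a global field $F$. Poonen and Stoll \cite{PS} call $J$ \textit{even} if the $2$-primary part of $\Sh(J)$, taken modulo its maximal divisible subgroup, has square order, and \textit{odd} otherwise. If $J$ is odd and $\Sh(J)$ is finite, then $\#\Sh(J)$ is twice a square. They call a place $v$ \textit{deficient} if $C$ has no divisor of degree $g-1$ rational over the completion $F_v$, and they prove the following \cite[\S 8]{PS}.

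\begin{thm}\label{thmPS}
$J$ is odd exactly when $C$ has an odd number of deficient places.
\end{thm}

Jordan and Livn\'e \cite{JL} used this criterion to find odd Jacobians among Atkin-Lehner quotients of Shimura curves over $\Q$, and Papikian \cite{Pap} carried their idea over to $F=\F_q(T)$. Let $X^R$ be the modular curve of $\cD$-elliptic sheaves attached to the quaternion algebra ramified at a set $R$ of finite places. Let $W\cong(\Z/2\Z)^{\#R}$ be its group of Atkin-Lehner involutions, with standard generators $w_y$, $y\in R$. Assuming that $q$ is odd and that every place in $R$ has even degree, Papikian proved that the Jacobian of $X^R/w_y$ is odd exactly when $R=\{x,y\}$, $\deg(y)\equiv 2\pmod 4$, and the monic prime $\wp_y$ is a non-square modulo $x$ \cite[Thm.~4.5]{Pap}. We know of no later work on this question.

In this paper we remove both assumptions and treat $X^R/H$ for every subgroup $H\subset W$. Theorem \ref{thmMain} determines the deficient places of $X^R/H$ in terms of quadratic residue symbols. It shows that an odd Jacobian can occur only if $q$ is odd and $H$ has index $2$ or $4$. Both indices occur infinitely often for each odd $q$ and each even $\#R\geq 4$ (Corollary \ref{corInf}). For a single involution we deduce a complete list (Theorem \ref{thmInv}), which contains a new family with $\deg(x)$ odd. Under Papikian's two assumptions, but for arbitrary $H$, the answer is as follows (Theorem \ref{thmEven}). Join $u,v\in R$ by an edge if $\wp_v$ is a non-square modulo $u$. Then the Jacobian of $X^R/H$ is odd if and only if $H=\langle w_y\mid y\neq x\rangle$ for some $x\in R$, and the number of Hamiltonian paths which start at $x$ and end at a place of degree $\equiv2\pmod 4$ is odd.

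Our local criterion extends the one of \cite[Thm.~2]{JL}; local points on twisted Mumford quotients are also studied in \cite{Ogg} and \cite{JLV}. To find the parity of the genus we use the classical theory of $2$-class groups of R\'edei and Reichardt \cite{RR} and its known interpretation by graphs, for which see \cite{Lem}. We do not prove that the Tate-Shafarevich groups in question are always finite, but we verify this in some of the new cases at the end of the paper.

\section{Notation and terminology}

\subsection{Notation}
Let $A=\F_q[T]$, $F=\F_q(T)$ and $\infty=1/T$. For a place $v$ put $q_v=q^{\deg(v)}$. For $v\neq\infty$ let $\wp_v\in A$ be the corresponding monic prime. Fix a non-empty set $R$ of finite places of even cardinality $r$, and put $\Sigma=R\cup\infty$. Let $W$ be the elementary abelian $2$-group with basis $\{w_y\}_{y\in R}$. For $a\in F^\times$ put
$$
[a]=\prod_{y\in R}w_y^{\ord_y(a)}\in W .
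$$
For $S\subset R$ write $\wp_S=\prod_{y\in S}\wp_y$ and $w_S=[\wp_S]$.

When $q$ is odd, we fix a non-square $\xi\in\F_q^\times$ and put $\wp_\infty=\xi$, so that $\wp_S$ is defined for all $S\subset\Sigma$. We identify
$$
V=\{\wp_S\mid S\subset\Sigma\}
$$
with the group of classes in $F^\times/F^{\times2}$ having even valuation outside $\Sigma$. The map $V\to W$, $a\mapsto[a]$, is surjective with kernel $\{1,\xi\}$. We call $b\in V$ \textit{non-split} if it is a non-square in $F_v$ for every $v\in\Sigma$. We write $\leg{a}{v}$ and $\leg{a}{f}$ for the Legendre and Jacobi symbols, and $(a,b)_v$ for the Hilbert symbol. If $a,b\in V$, then $(a,b)_v=1$ for $v\notin\Sigma$, so the product formula reads $\prod_{v\in\Sigma}(a,b)_v=1$.

\subsection{Quaternion algebras}
Let $B$ be a quaternion division algebra over $F$, with reduced trace $\Tr$ and reduced norm $\Nr$. We recall two facts for odd $q$ from \cite{Vig}. An element $b\in F^\times$ is the square of an element of $B$ of trace zero if and only if $b$ is a non-square at all places ramified in $B$. The algebra $B$ contains anticommuting elements with squares $a,b\in F^\times$ if and only if the ramified places are exactly those with $(a,b)_v=-1$.

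\begin{lem}\label{lemTr}
If $\gamma\in B^\times$ has finite order modulo $F^\times$ and $[\Nr(\gamma)]\neq1$, then $\Tr(\gamma)=0$.
\end{lem}
\begin{proof}
The ratio $\zeta$ of the eigenvalues of $\gamma$ is a root of unity, so $\Tr(\gamma)^2/\Nr(\gamma)=2+\zeta+\zeta^{-1}$ lies in $\F_q$. If it were non-zero, all valuations of $\Nr(\gamma)$ would be even.
\end{proof}

\subsection{Graphs}
Assume $q$ is odd. For distinct $u,v\in\Sigma$ put $\ell_{uv}=1$ if $\wp_v$ is a non-square in $F_u$, and $\ell_{uv}=0$ otherwise; put $\ell_{uu}=0$. Let $\cG$ be the directed graph on $\Sigma$ with an arrow $u\to v$ when $\ell_{uv}=1$, and let $\cG[S]$ be the subgraph induced on $S$. For $u,v\in R$ we have $\ell_{u\infty}=\ell_{\infty u}\equiv\deg(u)\pmod 2$, and quadratic reciprocity gives $\ell_{uv}=\ell_{vu}$ if $\deg(u)\deg(v)$ is even.

Put $e(u,S)=\sum_{v\in S}\ell_{uv}$. The group $F_u^\times/F_u^{\times2}$ has the basis $\wp_u,\eta_u$, where $\eta_u$ is a non-square unit for $u\in R$, and $\eta_\infty=T$. In this group
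\begin{equation}\label{eqLoc}
\wp_S=\wp_u\,\eta_u^{e(u,S)}\ \text{ if }u\in S,\qquad
\wp_S=\eta_u^{e(u,S)}\ \text{ if }u\notin S .
\end{equation}
Thus $\wp_S$ is non-split if and only if $e(u,S)$ is odd for all $u\in\Sigma-S$.

Let $L_S$ be the endomorphism of $\F_2^S$ given by $(L_Ss)_v=\sum_{z\in S}\ell_{vz}(s_v+s_z)$. Its kernel contains $(1,\dots,1)$. For $u\in S$ let $\tau_u(S)$ be the number of spanning trees of $\cG[S]$ with all arrows directed towards $u$. By the matrix-tree theorem \cite{Tutte}, the minor of $L_S$ obtained by deleting row and column $u$ is $\tau_u(S)$ modulo $2$. Finally, let $N_U(u,v)$ be the number of \textit{Hamiltonian paths} of $\cG[U]$ from $u$ to $v$, that is, directed paths visiting each vertex of $U$ exactly once.

\begin{lem}\label{lemHam}
If $U\subset\Sigma$, $\#U\geq2$ and $u,v\in U$, then
$$
\sum_{\{u,v\}\subset S\subset U}\tau_v(S)\prod_{z\in U-S}e(z,S)\equiv N_U(u,v)\pmod 2 .
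$$
\end{lem}
\begin{proof}
Consider the spanning trees of $\cG[U]$ directed towards $v$. Call a vertex of such a tree a leaf if no arrow of the tree enters it. Leaves exist, and $v$ is not one. The term indexed by $S$ counts the trees in which every vertex outside $S$ is a leaf. So a tree with set of leaves $L$ is counted $2^{\#(L-u)}$ times. This is odd exactly when $L=\{u\}$, that is, when the tree is a path from $u$ to $v$.
\end{proof}

The next lemma is due to Thomason \cite{Tho}; we recall his argument.

\begin{lem}\label{lemTho}
In a finite simple undirected graph with at least two vertices, the number of Hamiltonian paths which start at a given vertex and end at a vertex of even valency is even.
\end{lem}
\begin{proof}
Join a Hamiltonian path $v_1,\dots,v_n$ to the path $v_1,\dots,v_i,v_n,v_{n-1},\dots,v_{i+1}$ whenever $i\leq n-2$ and $v_i$ is adjacent to $v_n$. This relation is symmetric, and the number of neighbours of the first path is one less than the valency of $v_n$. A finite graph has an even number of vertices of odd valency.
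\end{proof}

\subsection{Mumford uniformization}
Let $k$ be a completion of $F$, with algebraic closure $\bar k$ and unramified extensions $k^{(n)}$ of degree $n$. For $\sigma\in\Aut(\bar k/k)$ put $\eps(\sigma)=0$ if $\sigma$ is trivial on $k^{(2)}$, and $\eps(\sigma)=1$ otherwise. Let $\Omega$ be the Drinfeld half-plane over $k$, so $\Omega(\bar k)=\p^1(\bar k)-\p^1(k)$. A discrete cocompact subgroup $\Delta\subset\PGL_2(k)$ acts on $\Omega(\bar k)$ with finite stabilizers. The quotient $\Delta\backslash\Omega$ is a smooth projective curve over $k$ whose set of $\bar k$-points is $\Delta\backslash\Omega(\bar k)$, and the quotient map is defined over $k$; see \cite[\S2.4]{Pap}. Note that a non-scalar matrix with square $b\in k^\times$ acts as $z\mapsto b/z$ in a suitable coordinate on $\p^1_k$.

\section{Modular curves of $\cD$-elliptic sheaves}

\subsection{$\cD$-elliptic sheaves}
Let $X^R$ be the generic fibre of the coarse moduli scheme of $\cD$-elliptic sheaves \cite{LRS} for the quaternion algebra over $F$ ramified exactly at $R$, as in \cite[\S3.1]{Pap}. It is a smooth, projective, geometrically irreducible curve over $F$. If $R$ contains a place of even degree, then by \cite[(3.1)]{Pap}
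\begin{equation}\label{eqGenus}
g(X^R)-1=\frac1{q^2-1}\prod_{y\in R}(q_y-1).
\end{equation}
We also use the following parts of \cite[Prop.~4.1, Thm.~4.2]{Pap}.

\begin{prop}\label{propPap}
For $v\notin R$, the curve $X^R$ has an $F_v$-rational divisor of degree $1$. If $q$ is even, the set of deficient places for $X^R$ is $R$.
\end{prop}

\subsection{Atkin-Lehner involutions}
The group $W$ acts faithfully on $X^R$ over $F$ \cite[\S3.2]{Pap}. For a subgroup $H\subset W$ put $X_H=X^R/H$, and let $J_H$ be the Jacobian of $X_H$.

Suppose $q$ is odd. For $b\in V$ with $[b]\neq1$, let $h(b)$ be the class number of $A[\sqrt b]$. Put
$$
\Theta(b)=h(b)\prod_{y\in R}\left(1-\leg{b}{y}\right)
$$
if $b$ is a non-square in $F_\infty$, and $\Theta(b)=0$ otherwise. By \cite[Prop.~4.12]{PapHE}, the number of geometric fixed points of $w\in W-1$ on $X^R$ is
\begin{equation}\label{eqFix}
\Fix(w)=\sum_{b\in V,\ [b]=w}\Theta(b).
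\end{equation}

\subsection{Uniformization at a ramified place}\label{ssUnif}
Let $q$ be arbitrary. Fix $x\in R$ and put $k=F_x$. Let $\bD$ be the quaternion algebra ramified exactly at $\Sigma-x$, and let $\fD$ be a maximal $A[\wp_x^{-1}]$-order in it. All such orders are conjugate, by Eichler's theorem \cite[III.5.7]{Vig}. Hence every subring of $\bD$ which is a finitely generated $A[\wp_x^{-1}]$-module can be conjugated into $\fD$.

Let $\La\subset\bD^\times/F^\times\subset\PGL_2(k)$ be the normalizer of $\fD$; it is discrete and cocompact. The class of $\gamma\in\bD^\times$ lies in $\La$ if and only if $\gamma\in F_v^\times\fD_v^\times$ for all $v\notin\Sigma$. So norms of elements of $\La$ have even valuation outside $\Sigma$, and every element of $\fD$ whose norm is a divisor of $\wp_R$ in $A$ gives an element of $\La$. The homomorphism
$$
\omega:\La\to W,\qquad \gamma\mapsto[\Nr(\gamma)],
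$$
is surjective. Its kernel is the image of the group of units of $\fD$ whose norm has even valuation at $x$. Put $\La_H=\omega^{-1}(H)$ and $Y_H=\La_H\backslash\Omega$. Then $W$ acts on $Y_1$, and $Y_H=Y_1/H$.

Hausberger's analogue of the Cherednik-Drinfeld theorem says that $X^R_k$ is the twist of $Y_1$ by $w_x$ and $k^{(2)}/k$, compatibly with the action of $W$; see \cite{Hau}, \cite[\S4.6]{Spi} and \cite[\S3.3]{Pap}. Passing to quotients, we obtain for every finite extension $K\subset\bar k$ of $k$
\begin{equation}\label{eqPts}
X_H(K)=\{P\in Y_H(Kk^{(2)})\mid \sigma P=w_x^{\eps(\sigma)}P\ \text{ for all }\sigma\in\Aut(\bar k/K)\}.
\end{equation}

\section{Main results}

We first decide which degrees occur for rational divisors on $X_H$ over each completion of $F$.

\begin{prop}\label{propEasy}
Let $H$ be a subgroup of $W$.
\begin{enumerate}
\item For every place $x$, the curve $X_H$ has an $F_x$-rational divisor of degree $2$. It has one of degree $1$ if $x\notin R$, or if $x\in R$ and $w_x\in H$.
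\item If $q$ is even and $H\neq1$, then $X_H(F_x)\neq\emptyset$ for all $x\in R$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For $x\notin R$, push forward the divisor of Proposition \ref{propPap}. For $x\in R$, note that $\Omega$ has points over $k^{(2)}$ and $k^{(3)}$. By \eqref{eqPts}, $X_H$ has points over $k^{(2)}$, and also over $k^{(3)}$ if $w_x\in H$.

(2) A quaternion division algebra in characteristic $2$ contains an inseparable quadratic extension of its centre, and the only such extension of $F$ is $\F_q(\sqrt T)$. So there is $t\in\fD$ with $t^2=T$. For each $S\subset R$, the ring $\F_q[t]$ contains a square root of $\wp_S$. It has norm $\wp_S$, so it gives an element of $\La$ above $w_S$. All these elements fix the fixed point of $t$, which is $\sqrt T\notin k$ in a suitable coordinate. The image $P\in Y_1(k(\sqrt T))$ of this point is therefore fixed by $W$. Since $H\neq1$, the map $\pi:Y_1\to Y_H$ is ramified at $P$.

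We claim that $Q=\pi(P)$ is $k$-rational. Otherwise $k(Q)=k(P)=k(\sqrt T)$, and some $f\in k(Y_H)$ is regular at $Q$ with $f(Q)=\sqrt T$. The map $\Omega^1_{Y_1/k}\otimes k(P)\to\Omega^1_{k(P)/k}$ sends $\pi^*df$ to $d\sqrt T\neq0$. So $\pi^*df$ does not vanish at $P$, which contradicts ramification. Thus $Q\in Y_H(k)$. As $w_xQ=Q$, we get $Q\in X_H(k)$ from \eqref{eqPts}.
\end{proof}

\begin{prop}\label{propLoc}
Assume $q$ is odd, $x\in R$ and $w_x\notin H$. Then $X_H$ has an $F_x$-rational divisor of degree $1$ if and only if at least one of the following conditions holds.
\begin{enumerate}
\item[$(\mathrm A_x)$] There is $b\in V$ prime to $\wp_x$, with $[b]\in w_xH$, which is a non-square in $F_v$ for all $v\in\Sigma-x$.
\item[$(\mathrm B_x)$] There are $a,b\in V$, with $[a]\in H$ and $[b]\in w_xH$, such that $(a,b)_v=-1$ for all $v\in\Sigma-x$.
\end{enumerate}
\end{prop}
\begin{proof}
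By Proposition \ref{propEasy}, such a divisor exists if and only if $X_H$ has a point over an extension of $k=F_x$ of odd degree.

Suppose $(\mathrm A_x)$ holds. By \S\ref{ssUnif} there is $\beta\in\fD$ of trace zero with $\beta^2=b$. It gives an element of $\La$ which acts on $Y_H$ as $w_x$. Choose the coordinate so that $\beta z=b/z$. The unit $b$ is the norm from $k^{(6)}$ to $k^{(3)}$ of infinitely many elements $z$, of which at most two lie in $k$. Take $z\notin k$. Then $\sigma z=\beta^{\eps(\sigma)}z$ for all $\sigma\in\Aut(\bar k/k^{(3)})$, so $z$ gives a point of $X_H(k^{(3)})$.

Suppose $(\mathrm B_x)$ holds. If $b$ is prime to $\wp_x$, then $(\mathrm A_x)$ holds, so assume $\wp_x\mid b$. Since $\#(\Sigma-x)=r$ is even, $(a,b)_x=1$. Thus $\bD$ contains anticommuting elements $\alpha,\beta$ with squares $a,b$. After conjugation they lie in $\fD$, and give elements of $\La$ with $\alpha\in\La_H$. The two fixed points of $\beta$ are conjugate points of $\Omega(k(\sqrt b))$, and $\alpha$ interchanges them. Their common image in $Y_H$ is therefore $k$-rational and fixed by $w_x$, so it lies in $X_H(k)$.

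Conversely, let $P\in X_H(K)$ with $[K:k]$ odd. Lift $P$ to $z\in\Omega(\bar k)$, and choose a finite normal extension $M/K$ containing $z$ and $k^{(2)}$. The actions of $\La$ and $\Aut(M/K)$ on $\Omega(M)$ commute, so
$$
E=\{(\gamma,\sigma)\in\La\times\Aut(M/K)\mid \gamma\sigma z=z,\ \ \omega(\gamma)\in w_x^{\eps(\sigma)}H\}
$$
is a group. By \eqref{eqPts} it maps onto $\Aut(M/K)$, and the kernel is finite. Let $G\subset\La$ and $G'\subset\Aut(M/K)$ be the projections of a Sylow $2$-subgroup of $E$. Then $G'$ has odd index. Inseparable degrees are odd too, so the fixed field $L$ of $G'$ has odd degree over $k$. In particular $\eps$ is non-trivial on $G'$. Hence $G^+=G\cap\La_H$ has index $2$ in $G$, and $\omega(G-G^+)\subset w_xH$. By Lemma \ref{lemTr}, all elements of $G-G^+$ have trace zero. Let $\beta\in\bD^\times$ represent one of them, scaled so that $b=\beta^2=-\Nr(\beta)$ lies in $V$. Then $[b]\in w_xH$.

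If $G^+\neq1$, let $\alpha$ represent an element of order $2$ in $G^+$. It has trace zero, and we may assume that $a=\alpha^2\in V$; then $[a]\in H$. Since $\alpha\beta$ represents an element of $G-G^+$, we have $\alpha\beta+\beta\alpha=\Tr(\alpha\beta)=0$. So $(\mathrm B_x)$ holds.

If $G^+=1$, then $\sigma z=\beta^{\eps(\sigma)}z$ for all $\sigma\in G'$. In a coordinate with $\beta z=b/z$, this says that $z\in Lk^{(2)}$ and that its norm to $L$ is $b$. So $b$ has even valuation in $L$. The ramification index of $L/k$ is odd, hence $b$ is prime to $\wp_x$. Also $b=\beta^2$ is a non-square at the places ramified in $\bD$. So $(\mathrm A_x)$ holds.
\end{proof}

We turn to the genus of $X_H$, assuming until Theorem \ref{thmMain} that $q$ is odd. Let $b\in V$ with $[b]\neq1$. Define $m(b)$ to be the class number of $\cO_b=A[\wp_R^{-1},\sqrt b]$ if $b$ is non-split, and $0$ otherwise. For non-split $b$ we have
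\begin{equation}\label{eqUnits}
\cO_b^\times\subset F^\times\cup F^\times\sqrt b .
\end{equation}
Indeed, each $v\in\Sigma$ has only one extension to $F(\sqrt b)$. So the quotient of a unit by its conjugate has trivial divisor and norm $1$, and therefore equals $\pm1$.

Let $\nu(H)$ be the number of monic $f\in A$ prime to $\wp_R$, with $\deg(f)<\deg(\wp_R)$, such that $\leg af=1$ for all $a\in V$ with $[a]\in H$.

\begin{prop}\label{propGenus}
For any $w\in W-H$, the middle term below is an integer, and
$$
g(X_H)-1\equiv\frac{[W:H]}4\sum_{b\in V,\ [b]\in wH}m(b)\equiv\nu(H)\pmod 2 .
$$
\end{prop}
\begin{proof}
The covering $X^R\to X_H$ is tame, so
$$
2g(X^R)-2=\#H\cdot(2g(X_H)-2)+\sum_{w'\in H-1}\Fix(w').
$$
Subtracting the same formula for $H'=\langle H,w\rangle$ and using \eqref{eqFix}, we get
\begin{equation}\label{eqHur}
g(X_H)-1=2(g(X_{H'})-1)+\frac1{2\#H}\sum_{[b]\in wH}\Theta(b).
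\end{equation}

Let $b$ be non-split with $s\geq1$ prime factors. Then $\Pic(\cO_b)$ is the quotient of $\Pic(A[\sqrt b])$ by the classes of the $s$ ramified primes, since inert primes are principal. By \eqref{eqUnits}, a product of distinct ramified primes is principal only if it involves none or all of them. Hence $h(b)=2^{s-1}m(b)$ and
\begin{equation}\label{eqTheta}
\Theta(b)=2^{r-1}m(b).
\end{equation}
If $b$ is not non-split, both sides of \eqref{eqTheta} vanish. This gives the first congruence.

For the second we use Artin's class number formula \cite[Chs.~14, 17]{Ros}. It says that $\sum_{f\text{ monic}}\leg bf t^{\deg(f)}$ is a polynomial in $t$ of degree less than $\deg(b)$, whose value at $t=1$ is $h(b)$ if $b$ is a non-square in $F_\infty$, and $0$ otherwise. Removing the Euler factors at $R$ shows that $\Theta(b)=\sum_f\leg bf$, where $f$ runs over the monic polynomials prime to $\wp_R$ of degree less than $\deg(\wp_R)$. In \eqref{eqHur}, $b$ runs over a coset of the group $\{a\in V\mid[a]\in H\}$, which has order $2\#H$. So each $f$ counted by $\nu(H)$ contributes $\pm1$ to the last term of \eqref{eqHur}, and every other $f$ contributes $0$.
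\end{proof}

The next lemma is the theory of R\'edei and Reichardt in the form we need. Its last part, for $\#S=1$, is the result of Cornelissen \cite{Cor} used in \cite{Pap}.

\begin{lem}\label{lemRR}
Let $b\in V$ be non-split with $[b]\neq1$. Let $V_b$ be the group of those $c\in V$ such that, for each $v\in\Sigma$, either $c$ or $bc$ is a square in $F_v$.
\begin{enumerate}
\item The $2$-rank of $\Pic(\cO_b)$ is $\dim V_b-1$.
\item If $b=\wp_S$, then $V_b\cong\ker L_S$, and $m(b)\equiv\tau_u(S)\pmod2$ for every $u\in S\cap R$.
\item If $m(b)$ is odd and $x\in R$, there is $a\in V$ with $(a,b)_v=-1$ for all $v\in\Sigma-x$.
\item Suppose $\dim V_b=2$, and let $c\in V_b-\{1,b\}$. There are $a\in V-\{1,-b\}$ and $f_1,f_2,f_3\in A$ with
$$
f_1^2-bf_2^2=af_3^2,\qquad\gcd(f_1,f_2)=1 .
$$
For any such choice put $\rho(b)=\leg{c}{f_0}$, where $f_0$ is the largest monic divisor of $f_3$ prime to $\wp_R$. Then $m(b)\equiv2\pmod4$ if and only if $\rho(b)=-1$.
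\item Suppose $b=\xi\wp_S$, where $S\subset R$ consists of places of even degree, and let $u\in S$. Then $m(b)\equiv\tau_u(S)\deg(\wp_S)\pmod4$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $K=F(\sqrt b)$. The quadratic characters of $\Pic(\cO_b)$ correspond to the unramified quadratic extensions $E/K$ which split above $\Sigma$. Conjugation acts on $\Pic(\cO_b)$ by inversion, so $E/F$ is Galois. An inertia group at a prime dividing $b$ is a complement to $\Gal(E/K)$, so $E=K(\sqrt c)$ with $c\in F^\times$. The conditions on $E$ say precisely that $c\in V_b$. Thus the characters of order at most $2$ form the group $V_b/\{1,b\}$. The character attached to $c$ sends an ideal $\fa$ to $\leg{c}{N\fa}$.

(2) Let $c=\wp_{S'}$, and let $s\in\F_2^\Sigma$ be the indicator vector of $S'$. By \eqref{eqLoc}, the condition defining $V_b$ at $v$ reads $s_v=0$ for $v\notin S$. Given these conditions, it reads $(L_Ss)_v=0$ for $v\in S$. So $V_b\cong\ker L_S$.

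Suppose $c$ satisfies the condition at every $v\neq u$. Then $(c,-b)_v=1$ for these $v$, hence also for $v=u$. As $-b$ is a uniformizer at $u$, the class of $c$ in $F_u^\times/F_u^{\times2}$ is $1$ or $b$. So the equation $(L_Ss)_u=0$ follows from the others. Therefore the matrix obtained from $L_S$ by deleting row and column $u$ has a kernel of dimension $\dim V_b-1$. Now apply (1) and the matrix-tree theorem.

(3), (4) Consider the homomorphism $\phi:a\mapsto((a,b)_v)_{v\in\Sigma}$ from $V$, of order $2^{r+1}$, to the group of sign vectors with product $1$, of order $2^r$. Suppose $a\in\ker\phi-\{1,-b\}$. Then $a$ is a norm from $K$, so the equation in (4) has a primitive solution. It satisfies $\gcd(f_1,f_2)=1$ because $a$ is square-free. For any solution with $\gcd(f_1,f_2)=1$, the elements $f_1\pm f_2\sqrt b$ are coprime in $\cO_b$. Hence $(f_1+f_2\sqrt b)=\fa^2$ for an ideal $\fa$ of norm $(f_0)$. If $\fa$ were principal, $a$ would be the norm of a unit up to squares, contrary to \eqref{eqUnits}. So $\fa$ has order $2$ in $\Pic(\cO_b)$.

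If $m(b)$ is odd, it follows that $\ker\phi=\{1,-b\}$. So $\phi$ is surjective, which proves (3).

In the situation of (4), let $U\subset\Sigma$ be the set of places where $c$ is a non-square. By \eqref{eqLoc}, $U\neq\emptyset,\Sigma$. For all $a\in V$ we have $\prod_{v\in U}(a,b)_v=\prod_{v\in\Sigma}(a,c)_v=1$. So $\phi$ is not surjective, and $\ker\phi$ contains some $a\neq1,-b$. By (1), the $2$-part of $\Pic(\cO_b)$ is cyclic and non-trivial. It has order $2$ exactly when its quadratic character is $-1$ on its element $\fa$ of order $2$, that is, when $\rho(b)=-1$.

(5) The vertex $\infty$ is isolated in $\cG[S\cup\infty]$, so $\xi\in V_b$ and $\dim V_b=1+\dim\ker L_S$. Here $L_S$ is symmetric, so its rows sum to zero, and $\dim\ker L_S=1$ exactly when $\tau_u(S)$ is odd. If $\tau_u(S)$ is even, then $4\mid m(b)$ by (1).

Suppose $\tau_u(S)$ is odd. Both $\xi$ and the primes of even degree are norms from $\F_{q^2}[T]$, so $b=f_1^2-\xi f_3^2$ with $\deg(f_1),\deg(f_3)\leq\deg(b)/2$. The leading coefficient of $b$ is a non-square, so $\deg(f_3)=\deg(b)/2$. Since $b$ is square-free and non-split, $f_3$ is prime to $\wp_R$. Now apply (4) with $a=c=\xi$ and $f_2=1$; it gives $\rho(b)=(-1)^{\deg(b)/2}$.
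\end{proof}

\begin{thm}\label{thmMain}
Let $q$ and $R$ be arbitrary, and let $H$ be any subgroup of $W$.

If $q$ is even, the set of deficient places for $X_H$ is $R$ for $H=1$ and is empty for $H\neq1$. In particular $J_H$ is even.

If $q$ is odd, let $R_H$ be the set of those $x\in R$ with $w_x\notin H$ for which both $(\mathrm A_x)$ and $(\mathrm B_x)$ fail. The set of deficient places for $X_H$ is $R_H$ if $\nu(H)$ is odd, and is empty otherwise. Hence
$$
J_H\text{ is odd}\iff \nu(H)\cdot\#R_H\text{ is odd}.
$$
For $H=W$ the set $R_H$ is empty. For proper subgroups we have the following.
\begin{enumerate}
\item If $[W:H]\geq8$, then $\nu(H)$ is even.
\item If $[W:H]=4$, write $H=\ker\psi\cap\ker\psi'$ with $\psi,\psi':W\to\F_2$. Then
$$
\nu(H)\equiv\sum_{u,v\in R}\psi(w_u)\psi'(w_v)N_\Sigma(u,v)\pmod2 .
$$
\item If $[W:H]=2$ and $R_H\neq\emptyset$, then $\nu(H)$ is congruent modulo $2$ to the number of non-split $b\in V$ with $[b]\notin H$, $\dim V_b=2$ and $\rho(b)=-1$.
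\end{enumerate}
\end{thm}
\begin{proof}
For even $q$, combine Propositions \ref{propPap} and \ref{propEasy} with Theorem \ref{thmPS}.

Let $q$ be odd. By Propositions \ref{propEasy} and \ref{propLoc}, the degrees of the $F_x$-rational divisors on $X_H$ form the group $2\Z$ for $x\in R_H$, and $\Z$ otherwise. So $x$ is deficient exactly when $x\in R_H$ and $g(X_H)-1$ is odd. The criterion now follows from Proposition \ref{propGenus} and Theorem \ref{thmPS}. Part (1) is immediate from the same proposition.

For (2), apply Proposition \ref{propGenus} to the coset on which $\psi=\psi'=1$, and expand $\psi$ and $\psi'$ by linearity:
$$
\nu(H)\equiv\sum_{[b]\neq1}\psi([b])\psi'([b])\,m(b)
\equiv\sum_{u,v\in R}\psi(w_u)\psi'(w_v)\sum_{\{u,v\}\subset S\subset\Sigma}m(\wp_S).
$$
By \eqref{eqLoc} and Lemma \ref{lemRR}(2), $m(\wp_S)\equiv\tau_v(S)\prod_{z\in\Sigma-S}e(z,S)$. Lemma \ref{lemHam} then evaluates the inner sum.

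For (3), let $x\in R_H$ and $[b]\notin H$. If $m(b)$ were odd, take $a$ as in Lemma \ref{lemRR}(3). Replacing $a$ by $-ab$ does not change the symbols $(a,b)_v$, so we could assume $[a]\in H$, and $(\mathrm B_x)$ would hold. Thus all these $m(b)$ are even. By Proposition \ref{propGenus}, $\nu(H)$ is congruent to the number of those with $m(b)\equiv2\pmod4$. These are identified by parts (1) and (4) of Lemma \ref{lemRR}.
\end{proof}

We now specialize in two directions, each of which contains \cite[Thm.~4.5]{Pap}.

\begin{thm}\label{thmInv}
Let $q$ and $R$ be arbitrary, and let $w\in W-1$. The curve $X^R/w$ has a deficient place if and only if $q$ is odd and we can write $R=\{x,y\}$ so that
$$
w=w_y,\qquad\deg(y)\equiv2\ (\mathrm{mod}\ 4),\qquad q_x\equiv1\ (\mathrm{mod}\ 4),\qquad\leg{\wp_y}{x}=(-1)^{\deg(x)+1}.
$$
In that case $x$ is the only deficient place and the Jacobian is odd. In all other cases the Jacobian is even.
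\end{thm}
\begin{proof}
The group $H=\langle w\rangle$ has index $2^{r-1}$ and $r$ is even. So by Theorem \ref{thmMain} we may assume that $q$ is odd and $R=\{x,y\}$. If $w=w_xw_y$, then $(\mathrm A_x)$ holds with $b=\xi\wp_y$, and $(\mathrm A_y)$ holds by symmetry. So let $w=w_y$. Only $x$ can be deficient, and $(\mathrm A_x)$ fails.

If $\deg(y)$ is odd, then $(\mathrm B_x)$ holds. For even $\deg(x)$ take $a=\xi$ and $b=\wp_x\wp_y$. For odd $\deg(x)$ take the element $a\in\{\wp_y,\xi\wp_y\}$ which is a square at $x$ and the element $b\in\{\wp_x,\xi\wp_x\}$ which is a non-square at $y$, and use the product formula.

Now let $\deg(y)$ be even. By \eqref{eqGenus}, \eqref{eqFix}, \eqref{eqTheta} and the Hurwitz formula,
\begin{equation}\label{eqTwo}
g(X_H)-1=\frac{q_x-1}2\cdot\frac{q_y-1}{q^2-1}-\frac{m(\xi\wp_y)}2,
\end{equation}
and $(q_y-1)/(q^2-1)\equiv\deg(y)/2\pmod2$.

Suppose $\xi\wp_y$ is a square at $x$. If $\deg(x)$ is odd, then $(\mathrm B_x)$ holds with $a=\xi\wp_y$ and $b=\wp_x$. If $\deg(x)$ is even, then \eqref{eqTwo} is even, as $m(\xi\wp_y)=0$. In neither case is $x$ deficient.

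Suppose $\xi\wp_y$ is a non-square at $x$, which is the last condition in the statement. In $(\mathrm B_x)$ the element $a$ must be a non-square at $y$ and $\infty$, which forces $a=\xi\wp_y$. Then $(a,b)_x=-1$, contrary to the product formula. So $R_H=\{x\}$. By Lemma \ref{lemRR}(5), the number \eqref{eqTwo} is congruent to $\frac{q_x+1}2\cdot\frac{\deg(y)}2$ modulo $2$, and the theorem follows.
\end{proof}

\begin{thm}\label{thmEven}
Assume that $q$ is odd and that every place in $R$ has even degree, so that $\cG[R]$ can be regarded as an undirected graph. Let $H$ be any subgroup of $W$. Then $X_H$ has a deficient place if and only if, for some $x\in R$, both of the following hold:
\begin{enumerate}
\item $H=\langle w_y\mid y\in R-x\rangle$;
\item the number of Hamiltonian paths of $\cG[R]$ which start at $x$ and end at a place of degree $\equiv2\pmod4$ is odd.
\end{enumerate}
In that case $x$ is the only deficient place and $J_H$ is odd. In all other cases $J_H$ is even.
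\end{thm}
\begin{proof}
The vertex $\infty$ is isolated in $\cG$, so all $N_\Sigma(u,v)$ vanish. By Theorem \ref{thmMain} we may assume that $H=\ker\psi$ for a non-zero $\psi:W\to\F_2$. The non-split elements of $V$ are the $\xi\wp_S$ with $S\subset R$ and $e(z,S)$ odd for all $z\in R-S$. Proposition \ref{propGenus} and Lemmas \ref{lemRR}(5) and \ref{lemHam} give, modulo $2$,
\begin{equation}\label{eqPaths}
\begin{split}
g(X_H)-1&\equiv\sum_{S\subset R}\ \sum_{u,v\in S}\psi(w_u)\frac{\deg(v)}2\,\tau_v(S)\prod_{z\in R-S}e(z,S)\\
&\equiv\sum_{u,v\in R}\psi(w_u)\frac{\deg(v)}2\,N_R(u,v).
\end{split}
\end{equation}
All elements of $V$ have even degree, so $(a,b)_\infty=1$ and $(\mathrm B_x)$ always fails. If (1) holds, then $(\mathrm A_x)$ fails too, so $R_H=\{x\}$, and \eqref{eqPaths} is odd exactly when (2) holds. It remains to show that (1) holds whenever $x$ is deficient.

So assume that $\psi(w_x)=1$, that $(\mathrm A_x)$ fails, and that \eqref{eqPaths} is odd. Valencies will refer to the graph $\cG'=\cG[R-x]$. Call $L\subset R-x$ \textit{admissible} if every vertex of $L$ has an odd number of neighbours in $R-x-L$. For such $L$, the element $\xi\wp_{R-x-L}$ is a non-square at all places of $\Sigma-x$, so $\psi(w_{R-x-L})=0$. Taking $L=\emptyset$ gives $\psi(w_{R-x})=0$. Hence $\psi(w_L)=0$ for every admissible $L$.

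A single vertex $u$ of odd valency is admissible, so $\psi(w_u)=0$. An induced path whose two ends have even valency and whose other vertices have odd valency is also admissible. Given two vertices $u,v$ of even valency in the same component of $\cG'$, cut a shortest path between them at its vertices of even valency; this shows that $\psi(w_u)=\psi(w_v)$. Thus on each component $C$ the function $u\mapsto\psi(w_u)$ is either zero or the indicator function of even valency. In the latter case $\psi(w_C)\equiv\#C\pmod 2$.

Since \eqref{eqPaths} is odd, $\cG[R]$ has a Hamiltonian path, so $\cG'$ has at most two components. As $r-1$ is odd, there is one component $C_1$ of odd size and at most one other, $C_2$, of even size. If $C_2$ exists, then $\psi(w_{C_2})=0$ in both of the above cases. Hence $\psi(w_{C_1})=0$, and so $\psi(w_u)=0$ for all $u\in C_1$.

Suppose $C_2$ exists. Then every Hamiltonian path of $\cG[R]$ runs through one component, then $x$, then the other component. The paths contributing to \eqref{eqPaths} must start in $C_2$. Group them according to the part which begins at their last vertex in $C_2$. By Lemma \ref{lemTho} applied to $C_2$, each group contributes an even amount. This contradicts the oddness of \eqref{eqPaths}. Hence $C_1=R-x$, which gives (1).
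\end{proof}

By Dirichlet's theorem for $A$ \cite[Ch.~4]{Ros}, every invertible residue class contains monic primes of every sufficiently large degree. Choosing places $x_1,\dots,x_r$ one at a time, we can therefore prescribe their degrees modulo $4$ and all $\ell_{x_ix_j}$ with $i<j$, in infinitely many ways. In particular, every simple graph on $r$ vertices occurs in Theorem \ref{thmEven}. It also follows that the restriction on the index in Theorem \ref{thmMain} is sharp.

\begin{cor}\label{corInf}
Let $q$ be odd and let $r\geq2$ be even. There are infinitely many $R$ with $\#R=r$ such that $J_H$ is odd for some $H$ of index $2$. If $r\geq4$, the same is true for index $4$.
\end{cor}
\begin{proof}
For index $2$, take all degrees $\equiv2\pmod4$, let $\cG[R]$ be a path with end $x$, and apply Theorem \ref{thmEven}.

For index $4$, take $x_1,x_2$ of odd degree and $x_3,\dots,x_r$ of even degree. For $i<j$ require that $\ell_{x_ix_j}=1$ exactly when $j=i+1\geq3$. Then $\cG$ is the path $x_1,\infty,x_2,\dots,x_r$ with arrows in both directions, possibly together with an arrow $x_2\to x_1$. Let $\psi(w_u)=1$ only for $u=x_1$, let $\psi'(w_u)=1$ only for $u=x_{r-1},x_r$, and put $H=\ker\psi\cap\ker\psi'$. Exactly one Hamiltonian path starts at $x_1$, and it ends at $x_r$. So $\nu(H)$ is odd.

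Clearly $R_H\subset\{x_1,x_{r-1},x_r\}$. For $y\in\{x_{r-1},x_r\}$, condition $(\mathrm A_y)$ holds with $b=\wp_{\Sigma-\{x_1,y\}}$. Condition $(\mathrm A_{x_1})$ fails, since $[b]\in w_{x_1}H$ implies $\wp_{x_1}\mid b$. Finally, if $[a],[b]\in\ker\psi'$, then by \eqref{eqLoc} the square classes of $a$ and $b$ at $x_r$ lie in $\{1,\wp_{x_r}\eta_{x_r}\}$. As $-1$ is a square at $x_r$, we get $(a,b)_{x_r}=1$, so $(\mathrm B_{x_1})$ fails. Hence $R_H=\{x_1\}$ and $J_H$ is odd.
\end{proof}

We end with new cases in which the Tate-Shafarevich group is provably finite, following the method at the end of \cite{Pap}. Let $q\equiv1\pmod4$, let $\wp_x=T$, and let $\wp_y$ be the minimal polynomial of a square in $\F_{q^2}^\times$ which does not lie in $\F_q$. Then $\wp_y(0)$ is a square in $\F_q$, so Theorem \ref{thmInv} applies to $R=\{x,y\}$ and $H=\langle w_y\rangle$. Here $m(\xi\wp_y)=2$, so $J_H$ has dimension $(q-1)/2$ by \eqref{eqTwo}. As explained in \cite[\S4]{Pap}, $J_H$ is a quotient of the Drinfeld modular Jacobian of level $\wp_x\wp_y$. All cusp forms of this level are new, and the $L$-functions of the eigenforms are polynomials in $q^{-s}$ of degree $\deg(x)+\deg(y)-3=0$. Hence $L(J_H,1)\neq0$. The rank of $J_H(F)$ is at most the analytic rank \cite{Sch}, and equality of the two implies that $\Sh(J_H)$ is finite \cite{KT}. Therefore $J_H(F)$ is finite, and $\Sh(J_H)$ is a finite group whose order is twice a square.

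\end{document}
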